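\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=teal]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator*{\res}{res}

\title[A short proof of the $x-y$ swap formula]{A short proof of the $x-y$ swap formula\\ in topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

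\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin that a sum over graphs, conjectured by Borot et al., describes the exchange of $x$ and $y$ in topological recursion. We join $x$ to $y$ by the family $(1-t)x+ty$ and move the differentials along it by a triangular system of differential equations. The sum over graphs changes only by total derivatives, and the theorem follows by taking residues. Both the original and the simplified formula are covered.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Topological recursion}
Fix a compact connected Riemann surface $S$ with a symplectic basis of $\mathfrak A$- and $\mathfrak B$-cycles, and let $B$ be its Bergman kernel with vanishing $\mathfrak A$-periods. Let $x$ and $y$ be nonconstant meromorphic functions on $S$ such that
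\begin{itemize}
\item every zero of $dx$ is simple, and $y$ is regular with $dy\neq0$ there;
\item every zero of $dy$ is simple, and $x$ is regular with $dx\neq0$ there.
\end{itemize}
We write $\set n=\{1,\dots,n\}$, $z_I=(z_i)_{i\in I}$, $x_i=x(z_i)$, $y_i=y(z_i)$, and call a pair $(g,n)$ \emph{stable} if $2g-2+n>0$.

The topological recursion~\cite{EO07} for $(S,x,y,B)$ starts from $\omega^{(0)}_1=-y\,dx$ and $\omega^{(0)}_2=B$. Put
\begin{equation}\label{eq:Q}
Q^{(g)}_n(z,z')=\omega^{(g-1)}_{n+1}(z,z',z_2,\dots,z_n)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\{2,\dots,n\}}}\omega^{(g_1)}_{|I|+1}(z,z_I)\,\omega^{(g_2)}_{|J|+1}(z',z_J),
\end{equation}
and let $\bar Q^{(g)}_n$ be the same expression without the two terms that contain $\omega^{(0)}_1$. The stable differentials are
\begin{equation}
\omega^{(g)}_n(z_{\set n})=\frac12\sum_{p:\,dx(p)=0}\ \res_{z=p}\frac{\int_z^{\sigma z}B(z_1,\cdot)}{\omega^{(0)}_1(\sigma z)-\omega^{(0)}_1(z)}\,\bar Q^{(g)}_n(z,\sigma z),
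\end{equation}
where $\sigma$ is the local involution at $p$ that preserves $x$. Our assumptions allow us to run the recursion for $(S,y,x,B)$ as well. The $x-y$ swap formula expresses its output through the $\omega^{(g)}_n$.

\subsection{The two formulas}
Let $\cS(z)=(e^{z/2}-e^{-z/2})/z$. For $i\in\set n$ let $I_i$ be the operator that takes a $1$-form $\alpha$ to the function
\begin{equation}
I_i\alpha=u_i\,\cS(\hbar u_i\partial_{x_i})\frac{\alpha(z_i)}{dx_i}.
\end{equation}
Both formulas are built from the sum
\begin{equation}\label{eq:graphs}
\mathsf G_n[I]=\prod_{i=1}^n\exp\Big(I_i\sum_{h\ge0}\hbar^{2h}\omega^{(h)}_1\Big)\sum_\Gamma\frac{\hbar^{2g(\Gamma)}}{|\mathrm{Aut}(\Gamma)|}\prod_{e\in E(\Gamma)}I_e\sum_{h\ge0}\hbar^{2h}\tilde\omega^{(h)}_{|e|}.
\end{equation}
The notation is as follows.
\begin{itemize}
\item $\Gamma$ runs over connected graphs with vertices $1,\dots,n$ and multiedges $e$ having $|e|\geq2$ legs. The legs of $e$ end at vertices $e(1),\dots,e(|e|)$, which may repeat.
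\item $g(\Gamma)=\sum_e(|e|-1)-n+1$ is the first Betti number. Automorphisms fix the vertices and permute multiedges and legs.
\item $I_e$ applies $I_{e(j)}$ to the $j$-th argument, for every $j$.
\item $\tilde\omega^{(h)}_{|e|}=\omega^{(h)}_{|e|}$, except that on a loop ($|e|=2$, $e(1)=e(2)$) we subtract $dx\,dx'/(x-x')^2$ from $\omega^{(0)}_2$.
\end{itemize}

\subsubsection{The simplified formula}
Define the \emph{extended differentials} $\bW^{(g)}_n$ and the operators $L_i$ by
\begin{equation}\label{eq:W}
\bW_n=\sum_{g\ge0}\hbar^{2g}\bW^{(g)}_n=\prod_{i=1}^n\frac{e^{u_iy_i}dx_i}{u_i}\;\mathsf G_n[I],
\qquad
L_i=\sum_{r\geq0}\Big(d_i\frac1{dy_i}\Big)^r[u_i^r].
\end{equation}
Here $[u^r]$ extracts a coefficient, and $d\frac1{dy}$ takes a $1$-form $\alpha$ to $d(\alpha/dy)$. Set
\begin{equation}\label{eq:simple}
\omega^{\vee,(g)}_n=(-1)^nL_1\cdots L_n\bW^{(g)}_n-\delta_{(g,n),(0,1)}\,x_1dy_1 .
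\end{equation}

\begin{theorem}[\cite{ABDKS22}]\label{thm:main}
If the $\omega^{(g)}_n$ are produced by topological recursion for $(S,x,y,B)$, then the differentials~\eqref{eq:simple} are those produced by topological recursion for $(S,y,x,B)$.
\end{theorem}

\subsubsection{The formula of Borot et al.}
Put $dX=-dx/x$, $dY=-dy/y$, $\Theta=xy$, and $\hat I_i\alpha=s_i\cS(\hbar s_ix_i\partial_{x_i})\big(\alpha(z_i)/dX_i\big)$. Define
\begin{align}
\hat\bW_n&=\prod_{i=1}^n\frac{e^{-s_i\Theta_i}dX_i}{s_i\cS(\hbar s_i)}\;\mathsf G_n[\hat I],
&\Lambda_r(\nu,\theta)&=\Big(\partial_\theta+\frac\nu\theta\Big)^re^{\nu\big(\frac{\cS(\hbar\nu\partial_\theta)}{\cS(\hbar\partial_\theta)}-1\big)\log\theta},\\
\hat L&=\sum_{k,r\ge0}\Big(d\frac1{dY}\Big)^k[\nu^k]\Lambda_r(\nu,\Theta)[s^r],
&C&=\sum_{k\ge0}\Big(d\frac1{dY}\Big)^k[\nu^{k+1}]\Lambda_0(\nu,\Theta)\,d\Theta .
\end{align}
In this notation the expression of~\cite[Conjecture 3.14]{BCGFLS}, as recalled in~\cite[Section 1]{ABDKS22}, is
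\begin{equation}\label{eq:original}
[\hbar^{2g}]\Big((-1)^n\hat L_1\cdots\hat L_n\hat\bW_n+\delta_{n,1}C\Big)-\delta_{(g,n),(0,1)}\,x_1dy_1 .
\end{equation}

\begin{theorem}[\cite{ABDKS22,Hoc23a}]\label{thm:equiv}
Expressions~\eqref{eq:simple} and~\eqref{eq:original} are equal. Hence the conjecture of Borot et al.\ holds: \eqref{eq:original} gives the differentials of topological recursion for $(S,y,x,B)$.
\end{theorem}

The purpose of this paper is to prove these two theorems in an elementary way. The only result we quote about topological recursion is its standard description by loop equations (Proposition~\ref{prop:criterion}).

\subsection{Earlier work}
Eynard and Orantin studied the exchange of $x$ and $y$ through the two-matrix model~\cite{EO08}. Hock treated genus zero, assuming the existence of loop insertion operators~\cite{Hoc22}. The general case is due to Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin~\cite{ABDKS22}. The simplified formula was found there and, independently, in~\cite{Hoc23a}.

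The difficulty lies in two facts that do not involve the recursion. The differentials~\eqref{eq:simple} have no new poles on the diagonals, and the graph sums of the two sides are tied by so-called parametric relations. In~\cite{ABDKS22} these facts are proved for a two-index family of mixed differentials, using a calculus of vertex operators from earlier papers. That calculus applies near a special kind of simple pole of $y$, and a deformation argument then gives the general case. The relations were later recast in terms of formal Gaussian integrals~\cite{ABDKS23}, and their link to the loop equations was revisited in~\cite{ABDKS24}. A recent derivation of the parametric relations takes two appendices of~\cite{HLW26}.

\subsection{Outline of the proof}
The graph sum is the connected part of a Cauchy determinant multiplied by an exponential. A heat operator kills the determinant, and its action on the product amounts to a variation of the $\omega^{(g)}_n$. This variation is triangular and visibly regular on the diagonals. We integrate it while the function $(1-t)x+ty$ moves from $x$ to $y$, and both facts above follow at once (Proposition~\ref{prop:local}). No mixed differentials, Fock space, or Gaussian integrals are needed, and the argument works near any point where $x$ and $y$ are both local coordinates.

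To the best of our knowledge this derivation is new, as is the comparison of moments by which we prove Theorem~\ref{thm:equiv}. Several ingredients are not.
\begin{itemize}
\item The extended differentials, their link with determinants, and the parametric relations come from~\cite{ABDKS22,ABDKS23}; see also~\cite{Hoc23b}. Proposition~\ref{prop:local} is a form of these relations.
\item The plan of Section~\ref{sec:TR}, including the induction that removes the poles at the zeros of $dx$, is that of~\cite[Section 5]{ABDKS22}, rewritten in terms of residues. The count of orders at the poles of $x$ and $y$ follows~\cite[Section 3]{ABDKS24}. The change of variables in Section~\ref{sec:equiv} and the use of integer values of $\nu$ appear in~\cite[Section 3]{ABDKS22}.
\item The idea that linear changes of $(x,y)$ act on fermions by Fourier-type transforms is familiar in physics~\cite{KM95,ADKMV}. Lemma~\ref{lem:heat} is a computation of Calogero--Moser type, cf.~\cite{SV05}. Its lowest term is the Burgers equation known from Dyson Brownian motion, cf.~\cite{FG15}.
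\item The shear $x\mapsto x+ty$ is an instance of symplectic duality~\cite{BDKS22}, which is often treated as a composition of two swaps. We go the other way and obtain the swap from a shear.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec:ext} records elementary properties of the graph sum. Section~\ref{sec:flow} constructs the flow. Theorem~\ref{thm:main} is proved in Section~\ref{sec:TR}. Theorem~\ref{thm:equiv} is proved in Section~\ref{sec:equiv}, which does not depend on Sections~\ref{sec:flow} and~\ref{sec:TR}.

\section{Extended differentials}\label{sec:ext}

\begin{definition}
Let $x,y$ be holomorphic functions on a disc $U$, with $x$ injective. A \emph{system for $(x,y)$} is a collection of symmetric differentials $\omega^{(g)}_n$ on $U^n$, $g\ge0$, $n\ge1$, such that $\omega^{(0)}_1=-y\,dx$ and all the functions
\begin{equation}
w^{(g)}_n=\frac{\omega^{(g)}_n}{dx_1\cdots dx_n}-\frac{\delta_{(g,n),(0,2)}}{(x_1-x_2)^2}
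\end{equation}
are holomorphic. Its extended differentials are defined by~\eqref{eq:W}.
\end{definition}

Topological recursion gives a system on any small disc that avoids the zeros and poles of $dx$ and $dy$.

\subsection{Elementary properties}
Write $\cW^{(g)}_n=\bW^{(g)}_n|_{u_2=\dots=u_n=0}$. Let $\tilde Q^{(g)}_n$ be the expression~\eqref{eq:Q}, with $dx\,dx'/(x-x')^2$ subtracted if $(g,n)=(1,1)$.

\begin{lemma}\label{lem:elem}
We have $\bW^{(0)}_1=dx_1/u_1$ and $\bW^{(0)}_2=\omega^{(0)}_2$. For $(g,n)\neq(0,1)$:
\begin{enumerate}[\upshape(a)]
\item $\bW^{(g)}_n$ is a polynomial in $u_1,\dots,u_n$ with constant term $\omega^{(g)}_n$. Its other terms involve only $\omega^{(h)}_m$ with $2h-2+m<2g-2+n$.
\item $\bW^{(g)}_n$ does not change if a constant multiple of $x$ is added to $y$.
\item Replacing $y$ by $-y$ and every $\omega^{(h)}_m$ by $(-1)^m\omega^{(h)}_m$ turns $\bW^{(g)}_n(u)$ into $(-1)^n\bW^{(g)}_n(-u)$.
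\item $e^{-u_1y_1}\cW^{(g)}_n=\omega^{(g)}_n+\dfrac{u_1}{2\,dx_1}\tilde Q^{(g)}_n(z_1,z_1)+O(u_1^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the $\omega^{(h)}_1$ with $h\geq1$ as multiedges with one leg. The function $y$ then enters $\bW_n$ only through the factors $\exp\big(u_i(1-\cS(\hbar u_i\partial_{x_i}))y_i\big)$, which proves~(b). Each leg at the vertex $i$ is odd in $u_i$, which proves~(c) and the polynomiality. A term with multiedges of genera $h_e$ and with $N$ factors $\hbar\partial_x$ has
\[
2g-2+n=\sum_e(2h_e-2+|e|)+\Big(\sum_e|e|-n\Big)+N .
\]
If there is at least one multiedge, all summands are nonnegative. A multiedge can thus attain $2h_e-2+|e|=2g-2+n$ only if $N=0$ and every vertex has exactly one leg. This is the constant term $\omega^{(g)}_n$, which gives~(a) and the formula for $\bW^{(0)}_2$.

For~(d), count $\omega^{(0)}_1$ as a multiedge too. Each of the vertices $2,\dots,n$ has one undifferentiated leg, and the two displayed terms correspond to one and two legs at the vertex $1$.
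\end{proof}

\subsection{A generating function}
Use $x$ as the coordinate on $U$ and put
\begin{equation}\label{eq:ab}
a_i=x_i+\tfrac12\hbar u_i,\qquad b_i=x_i-\tfrac12\hbar u_i,\qquad \int_Df=\sum_{i=1}^n\int_{b_i}^{a_i}f(x)\,dx .
\end{equation}
All functions of the $a_i$ and $b_i$ are understood as their expansions in $\hbar$ at pairwise distinct $x_1,\dots,x_n$. In particular, $I_i\alpha=\hbar^{-1}\int_{b_i}^{a_i}\alpha$. Let
\begin{equation}
G_n=\Delta\,e^{\Phi},\qquad
\Delta=\det\Big(\frac1{a_i-b_j}\Big)_{i,j=1}^n,\qquad
\Phi=\sum_{g\geq0,\,k\geq1}\frac{\hbar^{2g-2+k}}{k!}\int_{D^k}w^{(g)}_k .
\end{equation}
Each power of $\hbar$ receives finitely many terms of $\Phi$, and $\Phi=-\sum_iu_iy_i+O(\hbar^2)$. Define the connected parts $G^\circ_n$ by requiring that $G_n$ be the sum, over all set partitions of $\set n$, of the products of the functions $G^\circ$ of the blocks.

\begin{lemma}\label{lem:gen}
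We have $G_n^\circ\,dx_1\cdots dx_n=\hbar^{n-2}e^{-\sum_iu_iy_i}\,\bW_n$.
\end{lemma}

\begin{proof}
By Cauchy's formula,
\begin{equation}\label{eq:cauchy}
\Delta=\prod_i\frac1{a_i-b_i}\prod_{i<j}\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)}
=\prod_i\frac1{\hbar u_i}\prod_{i<j}\exp\int_{b_i}^{a_i}\!\!\int_{b_j}^{a_j}\frac{dx\,dx'}{(x-x')^2}.
\end{equation}
So $\Delta$ restores the singular part of $\omega^{(0)}_2$ between distinct vertices. Expanding the exponential in $G_n$ gives a sum over all graphs, weighted by $1/|\mathrm{Aut}|$, and $G^\circ_n$ is the sum over the connected ones. A multiedge of genus $h$ carries $\hbar^{2h+2(|e|-1)}I_e$. Finally, $\hbar^{-n}\prod_e\hbar^{2(|e|-1)}=\hbar^{n-2+2g(\Gamma)}$ for a connected graph.
\end{proof}

\section{A flow from \texorpdfstring{$x$ to $y$}{x to y}}\label{sec:flow}

\subsection{The heat operator}
Consider
\begin{equation}
H=\sum_{i=1}^n\partial_{x_i}\partial_{u_i}=\frac\hbar2\sum_{i=1}^n\big(\partial_{a_i}^2-\partial_{b_i}^2\big).
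\end{equation}
To a system we attach the symmetric functions
\begin{multline}\label{eq:V}
V^{(g)}_k=\frac12\sum_{i=1}^k\partial_{x_i}\Bigg(w^{(g-1)}_{k+1}(x_i,x_{\set k})+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\set k\setminus\{i\}}}w^{(g_1)}_{|I|+1}(x_i,x_I)\,w^{(g_2)}_{|J|+1}(x_i,x_J)\Bigg)\\
+\sum_{i<j}\partial_{x_i}\partial_{x_j}\frac{w^{(g)}_{k-1}(x_{\set k\setminus\{j\}})-w^{(g)}_{k-1}(x_{\set k\setminus\{i\}})}{x_i-x_j}.
\end{multline}
They are holomorphic on $U^k$, since each numerator in the last sum vanishes at $x_i=x_j$.

\begin{lemma}\label{lem:heat}
We have $\displaystyle HG_n=G_n\sum_{g,k}\frac{\hbar^{2g-2+k}}{k!}\int_{D^k}V^{(g)}_k$.
\end{lemma}

\begin{proof}
Let $c$ run over $a_1,b_1,\dots,a_n,b_n$, with $\epsilon_{a_i}=1$ and $\epsilon_{b_i}=-1$. The operator $H$ kills each term $\prod_i(a_i-b_{\pi(i)})^{-1}$ of the determinant, so $H\Delta=0$. By~\eqref{eq:cauchy}, $\partial_c\log\Delta=\sum_{c'\neq c}\epsilon_c\epsilon_{c'}/(c-c')$. For $l=1,2$ put
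\[
j_l(c_1,\dots,c_l)=\sum_{g,k\geq0}\frac{\hbar^{2g-2+k+l}}{k!}\int_{D^k}w^{(g)}_{l+k}(c_1,\dots,c_l,\,\cdot\,).
\]
Then $\partial_c\Phi=\epsilon_cj_1(c)$ and $\partial_c^2\Phi=\epsilon_cj_1'(c)+j_2(c,c)$. Therefore
\begin{align*}
\frac{HG_n}{G_n}&=\frac\hbar2\sum_c\epsilon_c\Big(\partial_c^2\Phi+(\partial_c\Phi)^2+2\,\partial_c\Phi\,\partial_c\log\Delta\Big)\\
&=\frac\hbar2\sum_c\epsilon_c\big(j_2(c,c)+j_1(c)^2\big)+\frac\hbar2\sum_{c,c'}\epsilon_c\epsilon_{c'}\frac{j_1(c)-j_1(c')}{c-c'},
\end{align*}
where the terms with $c=c'$ mean $j_1'(c)$. Since $\sum_c\epsilon_cf(c)=\int_Df'$, the two sums are a single and a double integral over $D$. Substituting the series $j_l$ and symmetrizing the integrands, we get the two lines of~\eqref{eq:V}.
\end{proof}

\subsection{Local duality}
For a system for $(y,x)$ we name the parameters $v_i$ instead of $u_i$. On polynomials in both sets of parameters define
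\begin{equation}
\nabla_i=d_i-u_i\,dy_i-v_i\,dx_i,
\end{equation}
acting on expressions that are functions of $z_i$ and $1$-forms in the other points, and
\begin{equation}
L_i=\sum_{r\ge0}\Big(d_i\frac1{dy_i}\Big)^r[u_i^rv_i^0],\qquad
L^\vee_i=\sum_{r\ge0}\Big(d_i\frac1{dx_i}\Big)^r[u_i^0v_i^r].
\end{equation}
This extends the earlier definition of $L_i$. Operators with different indices commute, and telescoping gives
\begin{equation}\label{eq:telescope}
L_i\nabla_i=L_i^\vee\nabla_i=0 .
\end{equation}

\begin{proposition}\label{prop:local}
Let $\{\omega^{(g)}_n\}$ be a system for $(x,y)$ near a point $o$ at which $dx\ne0$ and $dy\ne0$. On a small disc $U\ni o$ the differentials~\eqref{eq:simple} form a system for $(y,x)$. For $(g,n)\neq(0,1)$ its extended differentials satisfy
\begin{equation}\label{eq:duality}
\bW^{\vee,(g)}_n(v)-(-1)^n\bW^{(g)}_n(u)=\sum_{i=1}^n\nabla_iR_i,
\end{equation}
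where the $R_i$ are polynomials in $u,v$ with coefficients holomorphic on $U^n$ off the diagonals.
\end{proposition}

\begin{proof}
Put
\[
\xi=(1-t)x+ty,\qquad \eta=y-x .
\]
The differential $d\xi$ vanishes at $o$ for at most one $t\in\mathbb C$, and not for $t=0,1$. Choose a simple arc from $0$ to $1$ that avoids this value. Choose $U$ so small that $\xi$ is injective on $U$ for all $t$ in a simply connected neighbourhood of the arc. We write $\partial_t$ for the derivative at fixed values of $\xi$, and $d/dt$ for the derivative at fixed points of $U$. Since $d\xi/dt=\eta$,
\begin{equation}\label{eq:transport}
\frac d{dt}\Big(f\prod_id\xi_i\Big)=\Big(\partial_tf+\sum_i\partial_{\xi_i}(\eta_if)\Big)\prod_id\xi_i .
\end{equation}

\emph{Step 1: the flow.} We construct systems for $(\xi,\eta)$, holomorphic in $t$, that solve
\begin{equation}\label{eq:flow}
\partial_tw^{(g)}_k=V^{(g)}_k
\end{equation}
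in the coordinate $\xi$, and that agree at $t=0$ with the given system for $(g,k)\neq(0,1)$.

For $w^{(0)}_1=-\eta$ the equation reads $\partial_t\eta+\eta\,\partial_\xi\eta=0$. It holds because $d\eta/dt=0$. For any other $(g,k)$, the unknown $w^{(g)}_k$ enters $V^{(g)}_k$ only through $-\sum_i\partial_{\xi_i}(\eta_iw^{(g)}_k)$. The remaining terms involve only $w^{(h)}_m$ with $2h-2+m<2g-2+k$. By~\eqref{eq:transport}, Equation~\eqref{eq:flow} thus prescribes $\frac d{dt}\big(w^{(g)}_k\prod_id\xi_i\big)$ as a symmetric holomorphic differential on $U^k$, known by induction. We integrate it in $t$.

\emph{Step 2: the conservation law.} Lemma~\ref{lem:heat} and~\eqref{eq:flow} give $\partial_tG_n=HG_n$. Both $\partial_t$ and $H$ obey the Leibniz rule on products of functions of disjoint groups of the pairs $(\xi_i,u_i)$. By induction on $n$ we get $\partial_tG^\circ_n=HG^\circ_n$.

Fix $(g,n)\neq(0,1)$ and let $\bW_t$ be the corresponding extended differential at time $t$. By Lemma~\ref{lem:gen} we can write $\bW_t=P\prod_id\xi_i$, where $F=e^{-\sum_iu_i\eta_i}P$ satisfies $\partial_tF=HF$. By~\eqref{eq:transport},
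\[
\frac d{dt}\Big(F\prod_jd\xi_j\Big)=\sum_i\partial_{\xi_i}\big((\partial_{u_i}+\eta_i)F\big)\prod_jd\xi_j
=\sum_i\partial_{\xi_i}\big(e^{-\sum_ju_j\eta_j}\partial_{u_i}P\big)\prod_jd\xi_j .
\]
In other words,
\[
\frac d{dt}\bW_t=\sum_i(d_i-u_i\,d\eta_i)\frac{\partial_{u_i}\bW_t}{d\xi_i}.
\]
Now evaluate $\bW_t$ at $u(t)=(1-t)u-tv$. The chain rule adds the term $-(u_i+v_i)\,d\xi_i$ to the operator in parentheses, and $u(t)\,d\eta+(u+v)\,d\xi=u\,dy+v\,dx$. Hence
\[
\frac d{dt}\Big(\bW_t(u(t))\Big)=\sum_i\nabla_i\frac{(\partial_{u_i}\bW_t)(u(t))}{d\xi_i}.
\]
The operators $\nabla_i$ do not depend on $t$. Integrating along the arc, we find that $\bW_1(-v)-\bW_0(u)$ has the form of the right hand side of~\eqref{eq:duality}.

\emph{Step 3: the endpoints.} At $t=0$ we have $(\xi,\eta)=(x,y-x)$, so $\bW_0=\bW^{(g)}_n$ by Lemma~\ref{lem:elem}(b). At $t=1$ we have $(\xi,\eta)=(y,y-x)$. Multiply the $m$-differentials at $t=1$ by $(-1)^m$, and replace the one of type $(0,1)$ by $-x\,dy$. The result is a system $\omega^*$ for $(y,x)$, and $\bW^{*,(g)}_n(v)=(-1)^n\bW_1(-v)$ by Lemma~\ref{lem:elem}(b),(c). So~\eqref{eq:duality} holds with $\bW^*$ in place of $\bW^\vee$. Apply $L_1\cdots L_n$ to it. By~\eqref{eq:telescope} and Lemma~\ref{lem:elem}(a) we obtain
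\[
\omega^{*,(g)}_n=(-1)^nL_1\cdots L_n\bW^{(g)}_n=\omega^{\vee,(g)}_n .\qedhere
\]
\end{proof}

\begin{remark}
Applying $L_1^\vee\cdots L_n^\vee$ to~\eqref{eq:duality} shows that the swap is an involution.
\end{remark}

\subsection{The global form}
From now on the $\omega^{(g)}_n$ are produced by topological recursion. Let $Z\subset S$ be the finite set of zeros and poles of $dx$ and $dy$. We regard differentials as $1$-forms in $z_1$, with $z_2,\dots,z_n$ pairwise distinct and outside $Z$.

\begin{corollary}\label{cor:global}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item We have $\omega^{\vee,(0)}_2=B$. The stable $\omega^{\vee,(g)}_n$ are symmetric and have poles only along divisors $z_i=o$ with $o\in Z$. In particular, the $\bW^{\vee,(g)}_n$ are globally defined.
\item Let $K$ be either $L_2\cdots L_n$ or $L_2^\vee\cdots L_n^\vee$. If $x$ and $y$ are regular at $o\in S$ and $(g,n)$ is stable, then
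\begin{equation}\label{eq:res}
\res_{z_1=o}e^{-u_1y_1-v_1x_1}K\bW^{\vee,(g)}_n=(-1)^n\res_{z_1=o}e^{-u_1y_1-v_1x_1}K\bW^{(g)}_n .
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:local} on a disc $U$ disjoint from $Z$.

(a) The value of $\omega^{\vee,(0)}_2$ follows from Lemma~\ref{lem:elem}. Formula~\eqref{eq:simple} is symmetric, and its only other possible polar divisors are the diagonals $z_i=z_j$. These are irreducible and meet $U^n$, where the stable $\omega^{\vee,(g)}_n$ are holomorphic.

(b) By~\eqref{eq:duality} and~\eqref{eq:telescope}, on $U^n$ we have $K\big(\bW^{\vee,(g)}_n-(-1)^n\bW^{(g)}_n\big)=\nabla_1R$ for a polynomial $R=\sum_rR_rv_1^r$. The equations
\[
[v_1^{r+1}]\nabla_1R=(d_1-u_1dy_1)R_{r+1}-R_r\,dx_1
\]
determine the $R_r$ from the top down, in terms of globally meromorphic data. So $R$, and with it the identity, extends to $S^n$. It remains to note that $e^{-u_1y_1-v_1x_1}\nabla_1R=d_1(e^{-u_1y_1-v_1x_1}R)$ has no residue at $o$.
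\end{proof}

\section{Topological recursion for the dual differentials}\label{sec:TR}

\subsection{Loop equations}
We use the following standard description of the recursion.

\begin{proposition}[\cite{EO07,BEO15,BS17}]\label{prop:criterion}
A collection of meromorphic differentials with $\omega^{(0)}_1=-y\,dx$ and $\omega^{(0)}_2=B$ is the output of topological recursion for $(S,x,y,B)$ if and only if for all stable $(g,n)$:
\begin{enumerate}[\upshape(i)]
\item $\omega^{(g)}_n$ is symmetric, has vanishing $\mathfrak A$-periods, and has poles only along divisors $z_i=p$, where $p$ is a zero of $dx$;
\item at each zero $p$ of $dx$, both $\omega^{(g)}_n(z,z_2,\dots,z_n)+\omega^{(g)}_n(\sigma z,z_2,\dots,z_n)$ and $Q^{(g)}_n(z,\sigma z)/dx(z)^2$ are holomorphic in $z$.
\end{enumerate}
\end{proposition}

The two conditions in~(ii) are the linear and the quadratic loop equations.

\begin{lemma}\label{lem:loop}
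Assume~{\upshape(i)}. The loop equations at $p$ hold for all stable $(g,n)$ if and only if, for all stable $(g,n)$,
\begin{equation}\label{eq:loop}
\res_{z_1=p}e^{-u_1y_1-v_1x_1}\cW^{(g)}_n=O(u_1^2).
\end{equation}
\end{lemma}

\begin{proof}
Take a local coordinate with $x=x(p)+\zeta^2$. Expanding in $\zeta$ shows that for a meromorphic $1$-form $\alpha$ the following are equivalent: $\res_pe^{-vx}\alpha=0$ identically in $v$; $\alpha+\sigma^*\alpha$ is holomorphic; $(\alpha+\sigma^*\alpha)/dx$ is holomorphic. Put $q=Q^{(g)}_n/(dx\,dx')$ and $\tilde q=\tilde Q^{(g)}_n/(dx\,dx')$. By Lemma~\ref{lem:elem}(d), the coefficient of $u_1^0$ in~\eqref{eq:loop} is the linear loop equation. The coefficient of $u_1^1$ says that $\tilde q(z,z)+\tilde q(\sigma z,\sigma z)$ is holomorphic.

Given the linear loop equations, the function
\[
\tilde q(z,z')+\tilde q(\sigma z,\sigma z')+q(z,\sigma z')+q(\sigma z,z')
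\]
is holomorphic at $(p,p)$. In the case $(g,n)=(1,1)$ this also uses that the four pullbacks of $d\zeta\,d\zeta'/(\zeta-\zeta')^2$ add up to $2\,dx\,dx'/(x-x')^2$. Setting $z'=z$, we see that $\tilde q(z,z)+\tilde q(\sigma z,\sigma z)$ is holomorphic exactly when $q(z,\sigma z)$ is.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We check conditions (i) and (ii) for the stable $\omega^{\vee,(g)}_n$, with $x$ and $y$ exchanged. By Corollary~\ref{cor:global}(a) it suffices to consider the variable $z_1$ and the points of $Z$.

\subsubsection{No poles at the zeros of $dx$}
Let $p$ be a zero of $dx$. We argue by induction on $2g-2+n$, and use~\eqref{eq:res} with $K=L_2^\vee\cdots L_n^\vee$. Then $K\bW^{(g)}_n=\cW^{(g)}_n$, so the right hand side is $O(u_1^2)$ by Lemma~\ref{lem:loop}.

On the left, Lemma~\ref{lem:elem}(a) shows that $K\bW^{\vee,(g)}_n-\omega^{\vee,(g)}_n$ is built from lower dual differentials. It is holomorphic at $z_1=p$, by induction and because $y$ is a local coordinate at $p$. The coefficients of $u_1^0$ and $u_1^1$ in~\eqref{eq:res} therefore give
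\[
\res_{z_1=p}x_1^k\,\omega^{\vee,(g)}_n=\res_{z_1=p}x_1^ky_1\,\omega^{\vee,(g)}_n=0,\qquad k\geq0 .
\]
The functions $(x-x(p))^k$ and $(x-x(p))^k(y-y(p))$ vanish at $p$ to orders $2k$ and $2k+1$. All orders occur, so $\omega^{\vee,(g)}_n$ has no pole at $p$.

\subsubsection{Periods}
Write
\begin{equation}\label{eq:exact}
L_1\bW^{(g)}_n=[u_1^0]\bW^{(g)}_n+d_1f,\qquad f=\sum_{r\geq1}\frac1{dy_1}\Big(d_1\frac1{dy_1}\Big)^{r-1}[u_1^r]\bW^{(g)}_n .
\end{equation}
In $[u_1^0]\bW^{(g)}_n$ the vertex $1$ has a single undifferentiated leg. So $z_1$ occurs there only as one argument of one $\omega^{(h)}_m$, with $(h,m)\ne(0,1)$. This term therefore has vanishing $\mathfrak A$-periods in $z_1$, and it is holomorphic at the poles of $x$ and $y$. The operators $L_2,\dots,L_n$ do not act on $z_1$, so the $\mathfrak A$-periods of $\omega^{\vee,(g)}_n$ vanish.

\subsubsection{No poles at the poles of $x$ and $y$}
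Let $o$ be a pole of $x$ or of $y$. By the previous paragraph it is enough to show that the function $f$ in~\eqref{eq:exact} is holomorphic at $o$. Let $dx$ and $dy$ have orders $\kappa-1$ and $\lambda-1$ at $o$. Our assumptions give $\kappa,\lambda\leq1$, and one of the two is negative. Hence $\rho=-\kappa-\lambda\geq0$.

Choose a local coordinate $z$ with $x=z^\kappa+\mathrm{const}$. Give weight $1$ to $z$ and $dz$, and weight $-\lambda$ to $u_1$. The weight of a series is the least weight of its monomials. The operator $u_1\partial_x$ raises the weight by at least $\rho$. Consequently each of the following contributions at the vertex $1$ has weight at least $\rho$:
\begin{itemize}
\item a leg $I_1$ applied to a differential holomorphic at $o$;
\item the series $u_1(1-\cS(\hbar u_1\partial_x))y$, since $u_1^2\partial_xy$ has weight $\rho$;
\item two legs applied to $\frac{dz\,dz'}{(z-z')^2}-\frac{dx\,dx'}{(x-x')^2}$, which is homogeneous of weight $0$ and differs from the loop term $\tilde\omega^{(0)}_2$ by a holomorphic bidifferential.
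\end{itemize}
Every term of $\bW^{(g)}_n$ is $dx/u_1$, of weight $-\rho$, times at least one such contribution. So $\bW^{(g)}_n$ has weight at least $0$, and $[u_1^r]\bW^{(g)}_n$ has weight at least $r\lambda$. Division by $dy$ lowers the weight by $\lambda$, and $d$ does not lower it. Thus $f$ has weight at least $0$, that is, it is holomorphic. This completes the proof of~(i).

\subsubsection{Loop equations at the zeros of $dy$}
Let $o$ be a zero of $dy$, and use~\eqref{eq:res} with $K=L_2\cdots L_n$. At $o$ the function $x$ is a local coordinate and all the $\omega^{(h)}_m$ are regular, so the right hand side vanishes. On the left, $K\bW^{\vee,(g)}_n=\cW^{\vee,(g)}_n$. Hence
\[
\res_{z_1=o}e^{-u_1y_1-v_1x_1}\cW^{\vee,(g)}_n=0 .
\]
Lemma~\ref{lem:loop}, with $x$ and $y$ exchanged, gives~(ii). Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:criterion}.\qed

\section{Equivalence of the two formulas}\label{sec:equiv}

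\subsection{Reduction to one variable}
We have $\hat I_i\alpha=\hbar^{-1}\int_{b_i}^{a_i}\alpha$ and $dX_i/(s_i\cS(\hbar s_i))=\hbar\,dx_i/(a_i-b_i)$, where now
\begin{equation}\label{eq:abmult}
a_i=x_ie^{-\hbar s_i/2},\qquad b_i=x_ie^{\hbar s_i/2}.
\end{equation}
So $e^{-\sum u_iy_i}\bW_n/\prod dx_i$ and $e^{\sum s_i\Theta_i}\hat\bW_n/\prod dx_i$ are the same function of the $a_i$ and $b_i$, written in the coordinates~\eqref{eq:ab} and~\eqref{eq:abmult}.

Let $\cM$ be the field of meromorphic functions on $S$. For $P\in u^{-1}\cM[u]$ put $F=e^{-uy}P$, view $F$ locally as a function of $(u,x)$, and define
\[
T(P\,dx)=e^{-s\Theta}\,F\big(-xs\,\cS(\hbar s),\,x\cosh(\hbar s/2)\big)\,dx .
\]
At each order in $\hbar$ this is a Laurent polynomial in $s$, whose coefficients are differential operators applied to the coefficients of $P$. By the previous paragraph, $\hat\bW_n=T_1\cdots T_n\bW_n$. The only negative power of a parameter in any $\bW_n$ is the term $dx/u$ of $\bW_1$, and $L$ kills it. Theorem~\ref{thm:equiv} is therefore a consequence of the following identities, applied in each variable.

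\begin{proposition}\label{prop:onevar}
We have $\hat LT=L$ on $\cM[u]\,dx$, and $\hat LT(dx/u)=C$.
\end{proposition}

\subsection{Comparison of moments}
We write $\alpha\sim\beta$ if, at each order in $\hbar$, the form $\alpha-\beta$ is the differential of a meromorphic function.

\begin{lemma}\label{lem:moments}
Let $A$ be a linear differential operator with meromorphic coefficients from functions to $1$-forms. If $y^mA(f)\sim0$ for all $f\in\cM$ and all $m\geq1$, then $A=0$.
\end{lemma}

\begin{proof}
Suppose $A\neq0$. Take a point $o$ at which $y$ is a nonzero local coordinate, the coefficients of $A$ are regular, and the leading one does not vanish. If $f$ has a pole at $o$, then so does $A(f)$. Linear combinations of the $y^m$, $m\geq1$, have arbitrary finite jets at $o$. So some $y^mA(f)$ has a nonzero residue, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onevar}]
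Fix $m\geq1$. For a power series $F\in\cM[[u]]$ put $\mu(F)=(-\hbar\partial_a)^mF|_{a=b}\,dx$. We compute it in both coordinate systems.

In the coordinates~\eqref{eq:ab} we have $\hbar\partial_a=\partial_u+\frac\hbar2\partial_x$, so
\begin{equation}\label{eq:mu1}
\mu(F)\sim(-\partial_u)^mF\big|_{u=0}\,dx .
\end{equation}
In the coordinates~\eqref{eq:abmult} we have $\partial_s=\frac\hbar2x\partial_x-\hbar a\partial_a$. The two summands commute, and $x^{-m}(x\partial_xf)\,dx\sim(m-1)x^{-m}f\,dx$. Since $a^m\partial_a^m=\prod_{j=0}^{m-1}(a\partial_a-j)$, we get
\begin{equation}\label{eq:mu2}
\mu(F)\sim x^{-m}\phi(\partial_s)F\big|_{s=0}\,dx,\qquad
\phi(\theta)=\prod_{j=0}^{m-1}\Big(\theta+\hbar\big(j-\tfrac{m-1}2\big)\Big).
\end{equation}
The identity $m\cS(mz)/\cS(z)=\sum_{j=0}^{m-1}e^{(j-\frac{m-1}2)z}$ shows that $\theta^m\Lambda_r(m,\theta)=\phi^{(r)}(\theta)$.

\emph{Polynomial $P$.} Integration by parts gives $y^m\,d(\alpha/dy)\sim-my^{m-1}\alpha$ and $y^m\,d(\alpha/dY)\sim my^m\alpha$. Hence, for $P$ polynomial in $u$ and a $1$-form $\beta$ polynomial in $s$,
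\begin{align}
y^mL(P\,dx)&\sim(y-\partial_u)^mP\big|_{u=0}\,dx=(-\partial_u)^m(e^{-uy}P)\big|_{u=0}\,dx,\label{eq:parts1}\\
y^m\hat L\beta&\sim x^{-m}\sum_{r\ge0}\phi^{(r)}(\Theta)[s^r]\beta=x^{-m}\phi(\partial_s)(e^{s\Theta}\beta)\big|_{s=0}.\label{eq:parts2}
\end{align}
Take $\beta=T(P\,dx)$. By~\eqref{eq:mu1} and~\eqref{eq:mu2}, both right hand sides are equivalent to $\mu(e^{-uy}P)$. Apply Lemma~\ref{lem:moments} to each coefficient in $\hbar$ of the operator $f\mapsto(\hat LT-L)(fu^rdx)$. This proves the first identity.

\emph{The case $P=1/u$.} Take $F=(e^{-uy}-1)/u$. Then~\eqref{eq:mu1} gives
\[
\mu(F)\sim-\frac{y^{m+1}}{m+1}\,dx\sim xy^m\,dy\sim-\frac{y^m}m\,d\Theta .
\]
Write $T(dx/u)=dX/s+\beta$, where $\beta$ is polynomial in $s$ at each order in $\hbar$. In the coordinates~\eqref{eq:abmult},
\[
F\,dx=e^{s\Theta}\beta+\Big(\frac{e^{s\Theta}}s-\frac1{s\cS(\hbar s)}\Big)dX .
\]
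The operator $\phi(\partial_s)|_{s=0}$ takes the expression in parentheses to $\psi(\Theta)$, where $\psi'=\phi$. Since $x^{-m}dX=d(x^{-m})/m$, Equations~\eqref{eq:mu2} and~\eqref{eq:parts2} give
\[
\mu(F)\sim y^m\hat L\beta+x^{-m}\psi(\Theta)\,dX\sim y^m\hat L\beta-\frac{y^m}m\Lambda_0(m,\Theta)\,d\Theta .
\]
Also $y^mC\sim\frac{y^m}m(\Lambda_0(m,\Theta)-1)\,d\Theta$, because $\Lambda_0(0,\theta)=1$. Comparing the two values of $\mu(F)$, we find that
\[
E=\hat LT(dx/u)-C=\hat L\beta-C
\]
satisfies $y^mE\sim0$ for all $m\geq1$.

This computation is valid for every pair $x,y$, and its primitives are rational expressions in $x$, $y$, and their derivatives. So we may replace $x$ by $x+\varepsilon f$ and differentiate at $\varepsilon=0$. The resulting variation of $[\hbar^{2g}]E$ is a linear differential operator in $f$, and it vanishes by Lemma~\ref{lem:moments}. On the other hand, multiplying $x$, $\hbar$, and $1/s$ by a common constant multiplies $E$ by that constant. Thus $[\hbar^{2g}]E$ is homogeneous of degree $1-2g$ in $x$, and the choice $f=x$ gives $(1-2g)[\hbar^{2g}]E=0$. Hence $E=0$, which completes the proof of the proposition and of Theorem~\ref{thm:equiv}.
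\end{proof}

\end{document}
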